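\documentclass[10pt,a4paper]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\odd}{\mathrm{odd}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{frontmatter}
\title{Odd-distance graphs of planar graphs and of $K_4$-minor-free graphs:\\ an answer to a question of Thomass\'e}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The odd-distance graph $G^{\odd}$ of a graph $G$ has the same vertices as $G$, two of them being adjacent when their distance in $G$ is odd. Its chromatic number can be arbitrarily large even for outerplanar $G$, because its clique number can. Thomass\'e asked whether, for planar $G$, the chromatic number of $G^{\odd}$ is bounded by a function of its clique number.

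We show that the answer is negative: for every $k$ there is a planar graph $G$ with $\omega(G^{\odd})\leq 4$ and $\chi(G^{\odd})\geq k$. On the other hand, we prove that such a function does exist for $K_4$-minor-free graphs, and hence for outerplanar graphs. Thus it exists for $K_t$-minor-free graphs exactly when $t\leq 4$.

As applications of the construction, we obtain negative answers for planar graphs of maximum degree~$3$ and arbitrarily large girth, and for graphs of tree-width at most~$4$.
\end{abstract}
\end{frontmatter}

\section{Introduction}

In their study of homomorphism bounds, Beaudou, Foucaud and Naserasr~\cite{BFN19} replace a graph with an edge-weighted graph whose weights record distances. They use this translation in both directions. To analyze a $K_4$-minor-free graph, they complete it to a $2$-tree and work with the distances from a vertex to the two ends of an edge. To build an obstruction, they first design a weighted graph, then realize its edges by paths, gluing gadgets along edges in a way that changes no existing distance.

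Here we apply $2$-tree completions, and a construction resembling theirs, to a problem which is not considered in~\cite{BFN19}. Suppose that we wish to color a planar graph so that any two vertices at odd distance receive different colors. Many vertices at pairwise odd distances force many colors. Thomass\'e asked whether this is the only obstruction, that is, whether the number of colors needed is bounded in terms of the largest such set. The question appears in the book of Ne\v{s}et\v{r}il and Ossona de Mendez~\cite[Section~11.9.3]{NO12}, and was raised again by van den Heuvel, Kierstead and Quiroz~\cite{HKQ19} and by Quiroz~\cite{Q20}. We know of no earlier answer, even for outerplanar graphs.

We answer the question in the negative: there are planar graphs which have no five vertices at pairwise odd distances and which need arbitrarily many colors. They are obtained from a weighted plane graph by realizing its edges by paths and gluing triangles along some edges. Using $2$-tree completions, we also show that the answer is positive for $K_4$-minor-free graphs.

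Section~\ref{sec:notation} fixes the terminology and states the problem. Section~\ref{sec:properties} introduces the two properties on which the proofs rest, and the two main theorems are proved in Section~\ref{sec:main}. Section~\ref{sec:applications} applies the construction to other classes. Related work and the remaining questions are discussed in Section~\ref{sec:conclusion}.

\section{Notation}\label{sec:notation}

All graphs are finite and simple. We write $\chi(F)$ and $\omega(F)$ for the chromatic number and the clique number of a graph $F$, $N(v)$ for the neighborhood of a vertex $v$, and $F[X]$ for the subgraph induced by $X$. The distance between $u$ and $v$ in $G$ is $d_G(u,v)$, or simply $d(u,v)$. If the edges of $F$ are partitioned into spanning subgraphs $F_0,\ldots,F_m$, then the product coloring shows that $\chi(F)\leq\prod_i\chi(F_i)$.

An \emph{edge-weighted graph} $(H,w)$ is a connected graph $H$ with a positive real weight $w(e)$ on each edge. The length of a path of $(H,w)$ is the sum of the weights of its edges.

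A subset of a linearly ordered set is a \emph{prefix} if it is closed under taking smaller elements, and a \emph{suffix} if it is closed under taking larger ones. The empty set and the whole set are both prefixes and suffixes.

\subsection{Partial $2$-trees}\label{sec:2trees}

A \emph{$2$-tree} is a graph with an ordering $v_1,\ldots,v_n$ of its vertices such that $v_1v_2$ is an edge and each $v_i$ with $i\geq3$ has exactly two earlier neighbors, which are adjacent. We call the edge joining these two neighbors the \emph{base} of $v_i$. Every $K_4$-minor-free graph on at least two vertices is a spanning subgraph of a $2$-tree~\cite{WC83}.

For an edge $xy$ of a $2$-tree, let $D(xy)$ be the set of vertices built on $xy$, directly or indirectly. Formally, it is the disjoint union
\begin{equation}\label{eq:D}
D(xy)=\bigcup_{z\text{ has base }xy}\bigl(D(xz)\cup\{z\}\cup D(yz)\bigr).
\end{equation}
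Then $D(v_1v_2)=\{v_3,\ldots,v_n\}$. Moreover, if $z$ has base $xy$, then the set $D(xz)\cup\{z\}\cup D(yz)$ has no outside neighbor other than $x$ and $y$. Both facts follow by adding the vertices one at a time.

\subsection{Odd-distance graphs}

The \emph{odd-distance graph} $G^{\odd}$ has vertex set $V(G)$, and $uv$ is one of its edges if $d_G(u,v)$ is finite and odd. We say that a class $\mathcal C$ of graphs is \emph{odd-$\chi$-bounded} if there is a function $f$ such that $\chi(G^{\odd})\leq f(\omega(G^{\odd}))$ for all $G\in\mathcal C$. The question that we settle is the following.

\begin{problem}[Thomass\'e, see~\cite{NO12,HKQ19,Q20}]\label{prob:T}
Is the class of planar graphs odd-$\chi$-bounded?
\end{problem}

The clique number here is that of the whole graph $G^{\odd}$. For a negative answer it is therefore not enough to find a triangle-free induced subgraph of $G^{\odd}$ of large chromatic number. One must also control all the auxiliary vertices used to produce the desired distances.

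\subsection{Shift graphs and weakly chordal graphs}

The \emph{shift graph} $S_n$ of Erd\H{o}s and Hajnal~\cite{EH68} has as vertices the pairs $(i,j)$ with $1\leq i<j\leq n$. Two pairs $(i,j)$ and $(k,l)$ are adjacent if $j=k$ or $l=i$. We recall the proof of its classical properties.

\begin{lemma}\label{lem:shift}
The graph $S_n$ is triangle-free, and $\chi(S_n)\geq\log_2 n$.
\end{lemma}

\begin{proof}
Adjacent pairs have different first coordinates. In a triangle with first coordinates $i<i'<i''$, the second coordinate of the first pair would be equal to both $i'$ and $i''$, which is impossible. Given a proper coloring, let $C_i$ be the set of colors of the pairs with first coordinate $i$. For $i<j$, the color of $(i,j)$ lies in $C_i\setminus C_j$. Hence the $n$ sets $C_i$ are distinct.
\end{proof}

We also need the theorem that weakly chordal graphs are perfect.

\begin{theorem}[Hayward~\cite{H85}]\label{thm:Hayward}
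If neither $F$ nor its complement has an induced cycle of length at least~$5$, then $\chi(F)=\omega(F)$.
\end{theorem}

\section{Main properties: good markings and the chain property}\label{sec:properties}

The first property below is used to build odd-distance graphs, and the second to color them.

\subsection{Good markings}

A \emph{marking} of an edge-weighted graph $(H,w)$ is a set $M$ of edges, called \emph{marks}, together with a chosen end $g_e$ of each mark $e$, called its \emph{tail}. Several marks may have the same tail. A mark $e$ \emph{points at} a mark $f$ if $g_e\neq g_f$ and some shortest path from $g_e$ to $g_f$ begins with the edge $e$. The marking is \emph{good} if, whenever $e$ points at $f$,
\begin{itemize}
\item[(i)] every shortest path from $g_e$ to $g_f$ begins with $e$, and
\item[(ii)] $f$ does not point at $e$.
\end{itemize}
The \emph{pointing graph} of the marking has vertex set $M$, two marks being adjacent if one of them points at the other.

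\paragraph{The graph $G_{\ell,N}$}
Let $\ell$ and $N$ be positive integers. Replace each edge $e$ of $H$ with a path of length $2\lceil Nw(e)\rceil$, and call the resulting graph $B$. It is bipartite, and all vertices of $H$ lie on the same side. For a mark $e$, let $p_e$ be the neighbor of $g_e$ on the path replacing $e$. The graph $G_{\ell,N}$ is obtained from $B$ by adding, for each mark $e$, a new path of length $2\ell$ from $g_e$ to $p_e$. We call this path the \emph{ear} of $e$, and its middle vertex $t_e$ the \emph{tip} of $e$. For $\ell=1$, we are just gluing a triangle along the edge $g_ep_e$. If $H$ is planar, then so is $G_{\ell,N}$.

\begin{proposition}\label{prop:realize}
Let $F$ be the pointing graph of a good marking of $(H,w)$, and let $G=G_{\ell,N}$ with $N$ sufficiently large. Then the tips induce a copy of $F$ in $G^{\odd}$. Furthermore, $\omega(G^{\odd})\leq\omega(F)+4$, and if $\ell=1$, then $\omega(G^{\odd})\leq\omega(F)+2$.
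\end{proposition}

\begin{proof}
A path of length $\lambda$ in $(H,w)$ becomes a path of $B$ whose length lies between $2N\lambda$ and $2N\lambda+2|E(H)|$. There are finitely many paths. So, for large $N$, every shortest path of $B$ between two vertices of $H$ comes from a shortest path of $(H,w)$. Each ear is longer than the edge joining its ends, so the distance between two vertices of $B$ is the same in $B$ and in $G$.

Let $e$ and $f$ be distinct marks. A path from $t_e$ to $t_f$ begins with half of the ear of $e$ and ends with half of the ear of $f$. Therefore
\[
d(t_e,t_f)=2\ell+\min\{d(g_e,g_f),\ d(p_e,g_f),\ d(g_e,p_f),\ d(p_e,p_f)\}.
\]
If $g_e=g_f$, this number is even and $ef\notin E(F)$. Otherwise, let $\delta=d(g_e,g_f)$, an even number. As $B$ is bipartite, $d(p_e,g_f)=\delta\pm1$. The value is $\delta-1$ exactly when some shortest path of $B$ from $g_e$ to $g_f$ begins with $g_ep_e$. By~(i) and the choice of $N$, this happens exactly when $e$ points at $f$. The same holds with $e$ and $f$ exchanged. By~(ii), at least one of $d(p_e,g_f)$ and $d(g_e,p_f)$ equals $\delta+1$, and hence $d(p_e,p_f)\geq\delta$. The minimum above is thus $\delta-1$ if $ef\in E(F)$, and $\delta$ otherwise. This proves the first claim.

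Deleting all tips from $G$ leaves $B$ with some pendant paths, which is a bipartite graph. Suppose that two vertices $x$ and $y$ on the same side of its bipartition are at odd distance in $G$. A shortest path $P$ between them must then have a tip $t_e$ as an inner vertex. Follow $P$ from $t_e$ in either direction. If we reached an end of the ear of $e$, then $P$ would contain $\ell+1$ consecutive edges of the cycle of length $2\ell+1$ formed by this ear and $g_ep_e$. This is impossible for a shortest path. So $x$ and $y$ are inner vertices of the same ear, one in each half.

For $\ell=1$ there is no such pair, and for any $\ell$ no three vertices are pairwise in this position. Thus a clique of $G^{\odd}$ contains at most two vertices from each side, and at most one if $\ell=1$. It also contains at most $\omega(F)$ tips.
\end{proof}

\subsection{The chain property}

A family of subsets of a set $U$ is \emph{linear} if it becomes a chain under inclusion after some of its members are replaced with their complements in $U$.

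A \emph{decomposition tree} of a nonempty set $V$ is a rooted tree whose leaves are the elements of $V$ and whose other nodes have exactly two children each. For a node $t$, let $V_t$ be the set of leaves at or below $t$. A graph $F$ has the \emph{chain property} if $V(F)$ is empty or has a decomposition tree such that, for every node $t$,
\[
\{N(v)\cap V_t:\ v\in V(F)\setminus V_t\}
\]
is a linear family of subsets of $V_t$. This property passes to induced subgraphs: keep the nodes having a remaining leaf at or below them, and suppress those with only one child.

The chains at the different nodes can be made to follow a single order.

\begin{lemma}\label{lem:order}
Suppose that a decomposition tree witnesses the chain property of $F$. Then $V(F)$ has a linear order such that, for every node $t$ and every vertex $v\notin V_t$, the set $N(v)\cap V_t$ is a prefix or a suffix of $V_t$.
\end{lemma}

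\begin{proof}
Call an order on $V_t$ \emph{suitable} if the conclusion holds at $t$ and at all nodes below $t$. The reverse of a suitable order is suitable. We build suitable orders from the leaves up, the case of a leaf being trivial.

Let $t$ have children $s$ and $s'$, with suitable orders on $V_s$ and $V_{s'}$. Let $C_1\subseteq\cdots\subseteq C_q$ be a chain obtained from the linear family at $t$. Each $C_i\cap V_s$ is a prefix or a suffix of $V_s$. A nonempty proper prefix and a nonempty proper suffix are never comparable under inclusion. Hence, after possibly reversing the order of $V_s$, all the sets $C_i\cap V_s$ are prefixes. Do the same for $V_{s'}$.

Now list the sets $C_1,\ C_2\setminus C_1,\ \ldots,\ V_t\setminus C_q$ one after the other. Within each of them, put first the elements of $V_s$ and then those of $V_{s'}$, in their respective orders. The resulting order extends those of $V_s$ and $V_{s'}$, and every $C_i$ is a prefix of it. So it is suitable.
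\end{proof}

\subsection{Partial $2$-trees and the chain property}

Across a separation of order two, the parities of the distances have a simple form.

\begin{lemma}\label{lem:separator}
Let $G$ be a connected graph, let $U\subseteq V(G)$ and let $r\in V(G)\setminus U$. Suppose that there are vertices $x$ and $y$, possibly equal, such that every edge between $U$ and $V(G)\setminus U$ has an end in $\{x,y\}$. Let $U'\subseteq U$ be a set of vertices whose distances to $r$ all have the same parity. Then the sets
\[
A_v=\{u\in U':\ d(u,v)\text{ is odd}\},\qquad v\in V(G)\setminus U,
\]
form a linear family of subsets of $U'$.
\end{lemma}

\begin{proof}
Let $\rho=d(r,y)-d(r,x)$. For $u\in U$ and $v\notin U$, put
\[
a(u)=d(u,x)-d(u,y)-\rho,\qquad b(v)=d(v,y)-d(v,x)-\rho .
\]
Every path from $u$ to $v$ contains $x$ or $y$, so
\[
d(u,v)=\min\{d(u,x)+d(x,v),\ d(u,y)+d(y,v)\}=d(u,y)+d(v,x)+\rho+\min\{a(u),b(v)\}.
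\]
Since $b(r)=0$, it follows that
\begin{equation}\label{eq:difference}
d(u,v)-d(u,r)=d(v,x)-d(r,x)+\min\{a(u),b(v)\}-\min\{a(u),0\}.
\end{equation}

For an integer $c\geq0$, let $O_c$ be the set of positive integers $a$ for which $\min\{a,c\}$ is odd. If $c$ is even, $O_c$ consists of the odd positive integers below $c$. If $c$ is odd, it consists of all odd positive integers and all integers above $c$. Thus
\[
O_0\subseteq O_2\subseteq O_4\subseteq\cdots\subseteq O_5\subseteq O_3\subseteq O_1 .
\]
The sets $O'_c=\{a\in\Z:\ -a\notin O_c\}$ also form a chain, and each of them contains all positive integers. So the sets $O_c$ and $O'_c$ together form a chain $\mathcal O$ of subsets of $\Z$.

Fix $v$, write $b=b(v)$, and consider the function $\varphi(a)=\min\{a,b\}-\min\{a,0\}$.
\begin{itemize}
\item If $b\geq0$, then $\varphi(a)=0$ for $a\leq0$ and $\varphi(a)=\min\{a,b\}$ for $a>0$. So $\varphi(a)$ is odd exactly when $a\in O_b$.
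\item If $b<0$, then $\varphi(a)=b$ for $a\geq0$ and $\varphi(a)=b+\min\{-a,-b\}$ for $a<0$. So $\varphi(a)$ has the parity of $b$ exactly when $a\in O'_{-b}$.
\end{itemize}
By~\eqref{eq:difference}, either $A_v$ or $U'\setminus A_v$ is of the form $\{u\in U':a(u)\in O\}$ with $O\in\mathcal O$. The sets of this form are a chain.
\end{proof}

\begin{theorem}\label{thm:chain}
Every connected $K_4$-minor-free graph $G$ has a vertex $r$ with the following property. If $X\subseteq V(G)\setminus\{r\}$ is a set of vertices whose distances to $r$ all have the same parity, then $G^{\odd}[X]$ has the chain property.
\end{theorem}

\begin{proof}
We may assume that $G$ has at least two vertices. Complete it to a $2$-tree with ordering $v_1,\ldots,v_n$, and let $r=v_1$. All distances are still measured in $G$.

We build a decomposition tree of $V(G)\setminus\{r\}$ following~\eqref{eq:D}. To \emph{join} two sets means to give their trees a common parent; empty sets are skipped. For a vertex $z$ with base $xy$, join $D(xz)$ with $\{z\}$, and join the result with $D(yz)$. To get $D(xy)$, join the sets so obtained for the various $z$ one at a time. Finally, join $D(v_1v_2)$ with $\{v_2\}$.

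For every node $t$, the edges leaving $V_t$ are covered by at most two vertices. Indeed, by Section~\ref{sec:2trees}, we may take $z$ if $V_t=\{z\}$, the pair $x,z$ if $V_t=D(xz)\cup\{z\}$, the pair $x,y$ if $V_t$ is a union of terms of~\eqref{eq:D}, and $r$ if $t$ is the root. Lemma~\ref{lem:separator}, applied with $U=V_t$ and $U'=V_t\cap X$, shows that the restriction of this tree to $X$ witnesses the chain property.
\end{proof}

\section{Main theorems: planar graphs and $K_4$-minor-free graphs}\label{sec:main}

\subsection{Planar graphs}

By Proposition~\ref{prop:realize}, it suffices to find a good marking of a planar weighted graph whose pointing graph is a shift graph. Euclidean lengths provide one.

\begin{lemma}\label{lem:plane}
For every $n\geq3$, there is a planar edge-weighted graph with a good marking whose pointing graph is $S_n$.
\end{lemma}

\begin{proof}
Take points $q_1,\ldots,q_n$ in the plane, no three on a line, and draw all the segments $q_iq_j$. Let $H$ be the plane graph formed by this drawing: its vertices are the points $q_i$ and the crossing points. The weight of an edge is its Euclidean length. For $i\neq k$, the segment $q_iq_k$ is a path of $H$. It is the unique shortest path from $q_i$ to $q_k$, because any other curve between these points is longer.

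For $i<j$, let $e_{ij}$ be the edge of the segment $q_iq_j$ which is incident with $q_i$, and mark it with tail $q_i$. Different segments share no edge. Hence the marks are distinct, and for $k\neq i$ the shortest path from $q_i$ to $q_k$ begins with $e_{ij}$ exactly when $k=j$. In other words, $e_{ij}$ points at $e_{kl}$ if and only if $j=k$. Condition~(i) holds by uniqueness. Condition~(ii) holds because $i<j=k<l$ implies $l\neq i$.
\end{proof}

We can now answer Problem~\ref{prob:T}.

\begin{theorem}\label{thm:planar}
For every integer $k$, there is a planar graph $G$ with $\omega(G^{\odd})\leq4$ and $\chi(G^{\odd})\geq k$.
\end{theorem}

\begin{proof}
Take $n\geq\max\{3,2^k\}$, and apply Proposition~\ref{prop:realize} with $\ell=1$ to the marking of Lemma~\ref{lem:plane}. The graph $G$ that we get is planar. By Lemma~\ref{lem:shift}, it satisfies $\omega(G^{\odd})\leq\omega(S_n)+2=4$ and $\chi(G^{\odd})\geq\chi(S_n)\geq k$.
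\end{proof}

\subsection{$K_4$-minor-free graphs}

For the positive result, it remains to color the graphs with the chain property.

\begin{proposition}\label{prop:color}
Let $k\geq1$. If $F$ has the chain property and $\omega(F)\leq k$, then $\chi(F)\leq 8^{k-1}(k!)^3$.
\end{proposition}

\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. Let $k\geq2$, and let $c$ be the bound for $k-1$. The neighborhood of every vertex induces a $c$-colorable graph, and we must show that $\chi(F)\leq8ck^3$. We may assume that $F$ has no isolated vertex. Fix a decomposition tree witnessing the chain property, and an order $<$ given by Lemma~\ref{lem:order}.

\paragraph{Blocks}
Call a node $t$ \emph{small} if it is a leaf or if $V_t\subseteq N(v)\cup N(v')$ for some vertices $v$ and $v'$, and \emph{large} otherwise. Every node below a small node is small. A \emph{block} is a set $V_t$ where $t$ is small and has no small proper ancestor; we call $t$ the node of this block. The blocks partition $V(F)$, and each induces a $2c$-colorable graph. If $t$ is large and $V_t$ meets a block, then $t$ is a proper ancestor of the node of that block.

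\paragraph{Low vertices}
For a vertex $u$, let $t(u)$ be the highest node $t$ such that $u\in V_t$ and $u$ has a neighbor outside $V_t$, and fix such a neighbor $h(u)$. Call $u$ \emph{low} if $N(h(u))\cap V_{t(u)}$ is a prefix of $V_{t(u)}$. For every other vertex this set is a suffix. We will color the set $X$ of low vertices with $4ck^3$ colors. The same argument, with the order reversed, colors the other vertices with $4ck^3$ further colors. We use the following fact.
\begin{itemize}
\item[$(*)$] If $t$ is large and a vertex $v\notin V_t$ has a neighbor $u\in X\cap V_t$, then $N(v)\cap V_t$ is a prefix of $V_t$.
\end{itemize}
Indeed, $t$ is at or below $t(u)$, so $N(h(u))\cap V_t$ is a prefix of $V_t$ containing $u$. If $N(v)\cap V_t$ were a suffix, we would have $V_t\subseteq N(h(u))\cup N(v)$, and $t$ would be small.

\paragraph{Four types of edges}
We partition the edges of $F[X]$ into spanning subgraphs $F_0,F_1,F_2,F_3$. The edges inside blocks form $F_0$. For any other edge, the lowest common ancestor of its ends is large, so each small child of this ancestor is the node of a block. The edge goes to $F_1$ if both children are small, to $F_2$ if both are large, and to $F_3$ if exactly one is small.

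We have $\chi(F_0)\leq2c$. Every edge of $F_1$ joins two blocks whose nodes are siblings, so $\chi(F_1)\leq2$. It is now enough to prove that $\chi(F_2)\leq k$ and $\chi(F_3)\leq k^2$.

\paragraph{Coloring $F_2$}
Let $Y\subseteq X$ have at least two elements, and let $t$ be a lowest node with $|V_t\cap Y|\geq2$. Then $V_t\cap Y$ consists of exactly two vertices $a<b$. Suppose that $v\in Y\setminus\{a,b\}$ is adjacent to $b$ in $F_2$. The pairs $\{v,a\}$ and $\{v,b\}$ have the same lowest common ancestor, both children of which are large, and $a$ and $b$ lie below the same child. By~$(*)$, $va$ is an edge of $F$, and hence of $F_2$.

Thus every induced subgraph of $F_2$ with at least two vertices has distinct vertices $a$ and $b$ such that every neighbor of $b$ other than $a$ is a neighbor of $a$. Its complement has such a pair as well, with $a$ and $b$ exchanged. A cycle of length at least $5$ has no such pair. By Theorem~\ref{thm:Hayward}, $\chi(F_2)=\omega(F_2)\leq k$.

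\paragraph{Coloring $F_3$}
Orient each edge of $F_3$ from the side of the small child to the side of the large child. If $v$ has an outgoing arc, let $s(v)$ be the sibling of the node of its block, and let $R(v)=V_{s(v)}$. The node $s(v)$ is large, and all out-neighbors of $v$ lie in $R(v)$. By~$(*)$,
\begin{equation}\label{eq:down}
\text{if $v\to u$, then $v\to u'$ for every $u'\in X\cap R(v)$ with $u'<u$.}
\end{equation}
The \emph{level} of a vertex $u\in X$ is the largest size of a clique of $F_3$ among the in-neighbors of $u$. It belongs to $\{0,\ldots,k-1\}$.

Suppose that $v\to u$ and $u<v$, and let $z\to v$. The large node $s(z)$ is a proper ancestor of the node of the block of $v$, so $R(v)\subseteq R(z)$. Hence $z\to u$ by~\eqref{eq:down}. So $v$ and all its in-neighbors are in-neighbors of $u$, and $u$ has a higher level than $v$. Consequently, every in-neighbor of $u$ having the same level as $u$ is smaller than $u$.

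Let $v$ and $v'$ be two such in-neighbors of $u$, lying in different blocks. The nodes $s(v)$ and $s(v')$ are distinct ancestors of $u$; say that $s(v')$ is below $s(v)$. The sibling of $s(v')$ is then also below $s(v)$, so $v'\in R(v)$. As $v'<u$, we get $v\to v'$ from~\eqref{eq:down}. Since $\omega(F_3)\leq k$, the in-neighbors of $u$ having the same level as $u$ therefore lie in at most $k-1$ blocks.

Define a \emph{group} to be a nonempty set consisting of all vertices of $X$ with a given block and a given level. Groups are independent in $F_3$. If $v\to u$, then $R(v)$ contains the whole block of $u$, so by~\eqref{eq:down} $v$ also has an arc to the smallest vertex of the group of $u$. Hence each group receives arcs from at most $k-1$ groups of its own level. Finally, every arc goes from a block to a block whose node is strictly deeper in the tree. Treating the groups in order of increasing depth, we can thus color the groups of each level greedily with $k$ colors. With a separate palette for each level, this gives $\chi(F_3)\leq k^2$, and completes the proof.
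\end{proof}

\begin{theorem}\label{thm:K4}
If $G$ is $K_4$-minor-free and $\omega(G^{\odd})=k$, then $\chi(G^{\odd})\leq 8^{k}(k!)^3$.
\end{theorem}

\begin{proof}
The components of $G$ can be treated separately, so assume that $G$ is connected. Let $r$ be given by Theorem~\ref{thm:chain}. Split $V(G)\setminus\{r\}$ into the sets $X_0$ and $X_1$ of vertices at even and at odd distance from $r$. By Proposition~\ref{prop:color}, each of $G^{\odd}[X_0]$ and $G^{\odd}[X_1]$ can be colored with its own palette of $8^{k-1}(k!)^3$ colors. In $G^{\odd}$, the vertex $r$ has no neighbor in $X_0$, so it may take any color of the first palette.
\end{proof}

\section{Applications}\label{sec:applications}

The graphs of Theorem~\ref{thm:planar} have triangles and vertices of large degree, and we have imposed no bound on their tree-width. Further uses of Proposition~\ref{prop:realize} show that restricting the degree and the girth, or the tree-width, does not restore a positive answer.

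\subsection{Application to subcubic planar graphs of large girth}

\begin{theorem}\label{thm:subcubic}
For all positive integers $k$ and $g$, there is a planar graph $G$ of maximum degree~$3$ and girth at least $g$ with $\omega(G^{\odd})\leq6$ and $\chi(G^{\odd})\geq k$.
\end{theorem}

\begin{proof}
Start with the plane graph $H$ of Lemma~\ref{lem:plane}, for $n\geq\max\{3,2^k\}$. Replace each vertex $v$ with a tree $T_v$ of maximum degree at most $3$ having one leaf for each edge at $v$. Attach these edges to the leaves in their cyclic order, so that the graph remains plane. Give the edges of the trees a weight $\varepsilon>0$. The marks are the same edges $e_{ij}$ as before, and the tail of $e_{ij}$ is now its end in $T_{q_i}$.

Let $\varepsilon$ be small enough. The shortest path between two vertices of $T_{q_i}$ then stays in this tree. For $m\neq i$, the edges of $H$ on any shortest path from a vertex of $T_{q_i}$ to a vertex of $T_{q_m}$ are exactly those of the segment $q_iq_m$. If such a path starts at the tail of $e_{ij}$, it therefore begins with $e_{ij}$ if and only if $m=j$. So the marking is still good, with pointing graph $S_n$.

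Apply Proposition~\ref{prop:realize} with $\ell=g$, taking $N$ so large that every edge becomes a path of length at least $g$. The resulting planar graph has girth at least $g$. The vertices $g_e$ and $p_e$ are all distinct and have degree $2$ in $B$, so the maximum degree is $3$. The bounds follow from Lemma~\ref{lem:shift}.
\end{proof}

\subsection{Application to minor-closed classes}

\begin{theorem}\label{thm:tw4}
For every integer $k$, there is a graph $G$ of tree-width at most $4$ with $\omega(G^{\odd})\leq4$ and $\chi(G^{\odd})\geq k$.
\end{theorem}

\begin{proof}
Let $n\geq\max\{3,2^k\}$ and $L=4^{n+1}$. For a vertex $u=(i,j)$ of $S_n$, put $c_u=4^j+4^i$ and $r_u=4^j-4^i$. The numbers $c_u$ are distinct multiples of $4$.

The weighted graph $H$ has a vertex $h$, and four vertices $u,u^-,u^+,u^\circ$ for each $u\in V(S_n)$. Place $u^-$ and $u^+$ on a line at positions $c_u-1$ and $c_u+1$, and join consecutive points to form a path $P$. Place $u^\circ$ on a second line at position $2c_u$, and join consecutive points to form a path $Q$. In both paths, the weight of an edge is the difference between the positions of its ends. Finally, give each $u\in V(S_n)$ four \emph{legs}, with weights
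\[
w(uh)=L,\qquad w(uu^-)=w(uu^+)=L-r_u,\qquad w(uu^\circ)=L-2r_u .
\]
Mark the leg $uu^+$, with tail $u$.

Let $u=(i,j)$ and $v=(i',j')$ satisfy $c_u<c_v$. Then $j'\neq i$, so $u$ and $v$ are adjacent in $S_n$ exactly when $i'=j$. Put
\[
\gamma=c_v-c_u-r_u-r_v=2(4^{i'}-4^{j}).
\]
The path $uhv$ has length $2L$. Every leg is longer than $L/2$, so no shortest path from $u$ to $v$ passes through a third vertex of $S_n$. The route through $Q$ has length $2L+2\gamma$. Among the routes through $P$, the unique shortest one uses the legs $uu^+$ and $v^-v$, and has length $2L+\gamma-2$. If $i'=j$, then $\gamma=0$ and this route is the unique shortest path. Otherwise $|\gamma|>2$, so $\min\{0,2\gamma\}<\gamma-2$ and no shortest path uses $P$. In neither case does a shortest path use $vv^+$. Thus the marking is good, with pointing graph $S_n$.

List the vertices $u$ of $S_n$ by increasing $c_u$. Take the bag $\{h,u,u^-,u^+,u^\circ\}$ for each $u$, and insert the bag $\{h,u^+,u^\circ,v^-,v^\circ\}$ between the bags of consecutive vertices $u$ and $v$. This is a path-decomposition of $H$ of width $4$. Subdividing edges and adding paths parallel to edges keep the tree-width at most $4$. We conclude by Proposition~\ref{prop:realize} with $\ell=1$ and Lemma~\ref{lem:shift}.
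\end{proof}

Robertson and Seymour~\cite{RS86} proved that a minor-closed class of unbounded tree-width contains all planar graphs. Together with Theorems~\ref{thm:planar}, \ref{thm:K4} and~\ref{thm:tw4}, this gives the following.

\begin{corollary}
The class of $K_t$-minor-free graphs is odd-$\chi$-bounded if and only if $t\leq4$. Every odd-$\chi$-bounded minor-closed class has bounded tree-width, but the converse fails.
\end{corollary}

\section{Concluding remarks}\label{sec:conclusion}

\subsection{Relation to related work}

Problem~\ref{prob:T} comes from the study of exact distance graphs, in which two vertices are adjacent if their distance is exactly $p$. For each odd $p$, Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO12} proved that these graphs have bounded chromatic number on every class of bounded expansion, and better bounds were given in~\cite{HKQ19,Q20}. In particular, the diameter of the graphs in Theorem~\ref{thm:planar} has to grow with $k$. Bousquet, Esperet, Harutyunyan and de Joannis de Verclos~\cite{BEHJ19} showed that the bound must depend on $p$ even for outerplanar graphs, which answered a question of van den Heuvel and Naserasr. As noted in~\cite{HKQ19,Q20}, the known outerplanar examples with large $\chi(G^{\odd})$ have large $\omega(G^{\odd})$. Theorem~\ref{thm:K4} shows that this is unavoidable.

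There is a geometric relative of Theorem~\ref{thm:planar}. In the invisibility graph of a subset of the plane, two points are adjacent if the segment between them leaves the set. Cibulka et al.~\cite{CKKMSV17} showed that a disc with suitably placed one-point holes has an invisibility graph of bounded clique number and large chromatic number. Our ears play a role similar to that of these holes: each is a tiny defect which affects only selected shortest paths.

\subsection{Remarks on the proofs}

From~\cite{BFN19} we have taken the use of $2$-tree completions. Our passage between graphs and weighted distance graphs and our gluing along edges have counterparts there. No theorem of that paper is needed. There, distances can be cut off at a fixed value, so that only finitely many weighted triangles matter. No such cut-off is available for Problem~\ref{prob:T}, and the chain of Lemma~\ref{lem:separator} takes the place of this finiteness.

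The chain property implies that the mim-width, a parameter of Vatshelle~\cite{V12}, is at most~$2$. Our treatment of $F_2$ is the known reason why graphs of mim-width~$1$ are perfect. The levels used for $F_3$ are in the spirit of the on-line coloring of interval graphs by Kierstead and Trotter~\cite{KT81}. The existence of some bound in Proposition~\ref{prop:color} may also be derivable from general results on $\chi$-boundedness, such as those of~\cite{ABDDMRW25}; we have given a direct proof with an explicit bound.

\subsection{Future work and conclusion}

Problem~\ref{prob:T} has a negative answer, already at clique number $4$. We have not determined whether $4$ is the smallest such value.

\begin{problem}
Is $\chi(G^{\odd})$ bounded over the planar graphs $G$ with $\omega(G^{\odd})\leq3$?
\end{problem}

Theorems~\ref{thm:K4} and~\ref{thm:tw4} leave one value of the tree-width undecided. Also, the graphs of Theorem~\ref{thm:tw4} are not planar.

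\begin{problem}
Is the class of graphs of tree-width at most $3$ odd-$\chi$-bounded? For each fixed $t$, is the class of planar graphs of tree-width at most $t$ odd-$\chi$-bounded?
\end{problem}

Finally, we have not tried to optimize the bound of Theorem~\ref{thm:K4}, and we do not know whether it can be made polynomial.

\end{document}
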